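\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ato}{\rightsquigarrow}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title[Amenability and elementary equivalence]{An amenable and a nonamenable finitely generated group with the same theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

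\begin{document}

\begin{abstract}
We construct elementarily equivalent finitely generated ICC groups $G$ and $H$ of which only $G$ is amenable. They have a common elementary extension that is not inner amenable. We also show that $L(G)$ and $L(H)$ have different theories. Thus, even among finitely generated groups, elementary equivalence preserves neither amenability nor the theory of the group factor.
\end{abstract}
\maketitle

\section{Introduction}

A group $G$ is \textbf{amenable} when it carries a finitely additive probability measure invariant under left translation, and \textbf{inner amenable} when $G\setminus\{1\}$ carries one invariant under conjugation. It is \textbf{ICC} when $\{1\}$ is its only finite conjugacy class. Groups with the same first-order theory are said to be \textbf{elementarily equivalent}. The same term is used for tracial von Neumann algebras, with respect to continuous logic.

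Goldbring \cite{Gol} showed that a countable amenable ICC group can be elementarily equivalent to a countable ICC group that is not inner amenable, and deduced that elementarily equivalent groups can have group factors with different theories. His groups are $\operatorname{SL}_2$ over two algebraically closed fields of characteristic $2$. Neither is finitely generated, and the amenable one is locally finite.

Finite generation changes the problem, as the compactness and L\"owenheim--Skolem theorems do not supply finitely generated models. For instance, among finitely generated groups, elementary equivalence does preserve hyperbolicity, by work of Sela and Andr\'e (see \cite{And}). We prove the following strengthening of Goldbring's theorem.

\begin{thm}\label{main}
There are elementarily equivalent countable ICC groups $G$, $H$ and $K$ such that:
\begin{enumerate}
\item $G$ is finitely generated and amenable;
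\item $H$ is finitely generated and not amenable;
\item $K$ is not inner amenable, and both $G$ and $H$ embed elementarily in $K$.
\end{enumerate}
\end{thm}

The pair $(G,K)$ gives the theorem of \cite{Gol} with the amenable group finitely generated. To our knowledge, $(G,H)$ is the first example showing that amenability is not a first-order invariant of finitely generated groups. The corresponding statement for profinite completions is due to Kionke and Schesler \cite{KS}. The main new ingredient is a compact set of amenable marked groups whose diagonal product is nonamenable, and remains so after a set of small measure is discarded.

Section 2 contains the proof. In Section 3 we show that $L(G)$, $L(H)$ and $L(K)$ have three different theories. Section 4 records consequences for uniform inner amenability, along with a question that we leave open.

\section{Proof of the main theorem}

We write $F_d$ for the free group of rank $d$, $F$ for the free group on $a,b$, and $\Sigma:=\{a^{\pm1},b^{\pm1}\}$. Elements of $F$ are identified with reduced words and with vertices of the Cayley tree, whose edges join $g$ to $gs$ for $s\in\Sigma$. A \textbf{$d$-marked group} is a quotient $F_d/N$, and a family $(F_d/N_z)_z$ is \textbf{Borel} if $\{z: w\in N_z\}$ is Borel for every $w$. The \textbf{diagonal product} of the family over a set $Y$ is $F_d/\bigcap_{z\in Y}N_z$.

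The groups $G$ and $H$ will be diagonal products of one family of amenable groups, taken over a thin Cantor set and over a Cantor set of large measure respectively.

\subsection{Almost equivariant maps}

Let $Y,Y'$ be countable $\Gamma$-sets and let $S\subseteq\Gamma$ be finite. We write $Y\ato_{S,\epsilon}Y'$ if there is a map $\mu:Y\to\Prob(Y')$ with
$$\|s\mu(y)-\mu(sy)\|_1\leq\epsilon\qquad(s\in S,\ y\in Y).$$
When $\Gamma=F$ and $S=\Sigma$, we omit $S$. Errors add under composition and under finite products. If $\Gamma$ acts on $Y$ with finite stabilizers, then $Y\ato_{S,0}\Gamma$.

Writing $\pt$ for the one-point set, Reiter's criterion says that $\Gamma$ is amenable if and only if $\pt\ato_{S,\epsilon}\Gamma$ for all $S$ and all $\epsilon>0$. It is enough to consider one generating set $S$. As the measures can be taken finitely supported, each instance of the criterion uses only finitely many relations:

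\begin{fact}\label{reiter}
If $F_d/N$ is amenable, $S\subseteq F_d$ is finite and $\epsilon>0$, then there is a finite $E\subseteq N$ such that $\pt\ato_{S,\epsilon}F_d/N'$ for every normal subgroup $N'\supseteq E$.
\end{fact}

For $\beta>0$, call $B\subseteq F$ \textbf{$\beta$-small} if $\sum_{g\in B}e^{-\beta|g|}<\infty$. This property is preserved by left and right translations and by finite unions.

\begin{lem}\label{poincare}
If all stabilizers of the $F$-set $Y$ are $\beta$-small, then $Y\ato_{e^{2\beta}-1}F$.
\end{lem}

\begin{proof}
Choose a point $y_0$ in each orbit. For $y\in Fy_0$, let $\mu(y)$ be the probability measure on $\{g:gy_0=y\}$ proportional to $e^{-\beta|g|}$. For $s\in\Sigma$, the measures $s\mu(y)$ and $\mu(sy)$ have the same support, on which their ratio lies in $[e^{-2\beta},e^{2\beta}]$.
\end{proof}

\subsection{Random counters}

\begin{defn}
A \textbf{counter} is a nonempty finite right $F$-set $\Omega$ with at most four marked edges $(\omega,s)\in\Omega\times\{a,b\}$. It defines a right action of $F$ on $\Omega\times\Z$: for $s\in\{a,b\}$, we let $(\omega,j)s$ be $(\omega s,j+1)$ if $(\omega,s)$ is marked and $(\omega s,j)$ otherwise. Put $h(\omega,j):=j$. A reduced word is \textbf{$n$-balanced} for the counter if $|h(zu)-h(z)|\leq n$ for all of its subwords $u$ and all $z\in\Omega\times\Z$.
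\end{defn}

All random counters below take finitely many values.

\begin{lem}\label{counter}
For every $n\geq1$ and $\beta,\eta>0$, there is a random counter for which
$$B:=\{w\in F:\ \mathbb P(w\text{ is $n$-balanced})\geq\eta\}$$
is $\beta$-small.
\end{lem}

\begin{proof}
Put $q:=3(4n+1)$ and $\gamma:=\beta/(10q)$. For $|w|\geq k$, let $D_k(w)$ be the set of subwords of $w$ of length $k$, and let $e_k(w):=\frac1k\log|D_k(w)|$. If $k$ divides $\ell$ and $\ell\leq|w|$, then $e_\ell(w)\leq e_k(w)\leq\log4$.

\smallskip
\noindent\emph{Claim.} For every $k$ there are a multiple $\ell$ of $k$ and a random counter such that every $w$ with $|w|\geq\ell$, $e_k(w)\geq\beta/2$ and $e_\ell(w)\geq e_k(w)-\gamma$ is $n$-balanced with probability at most $\eta/2$.
\smallskip

Let $r$ be a large multiple of $k$, and put $\ell:=qr$ and $m:=\lceil e^{2\gamma\ell}\rceil$. For every $D\subseteq\Sigma^k$ with $|D|\geq e^{\beta k/2}$, draw $m$ samples uniformly from the set $D^{\ell/k}$ of concatenations, all draws being independent. Cut each sample into $q$ blocks of length $r$. The blocks are independent, and each takes any given value with probability at most $e^{-\beta r/2}$. So the probability that two of them coincide is at most
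\begin{equation}\label{collision}
(2^{4^k}qm)^2e^{-\beta r/2},
\end{equation}
which tends to $0$ as $r\to\infty$ because $4\gamma q<\beta/2$. If two blocks coincide, use a one-point counter. Otherwise, we construct a counter for which no reduced sample is $n$-balanced.

Write the blocks of a reduced sample $v$ as
$$v=v_1^-v_1^+v_1^0\ \cdots\ v_{4n+1}^-v_{4n+1}^+v_{4n+1}^0.$$
Select $n+1$ indices $i$ for which the blocks $v_i^+$ begin with the same letter $s(v)$. For $s\in\Sigma$, consider the subtree of the Cayley tree formed by the edge $[1,s]$ and the geodesics $[(v_i^-)^{-1},v_i^+]$, where $s(v)=s$ and $i$ is selected. Such a geodesic reads $v_i^-v_i^+$ and crosses $[1,s]$ once, from $1$ to $s$. The endpoints of these geodesics have length $r$, so they are leaves. They are pairwise distinct, since the blocks are distinct and $v_i^+$ begins with $s$ while $(v_i^-)^{-1}$ does not.

For consecutive selected indices $i<i'$ of a sample $v$ with $s(v)=s$, attach a new arc from $v_i^+$ to $(v_{i'}^-)^{-1}$ reading the nonempty part of $v$ between $v_i^+$ and $v_{i'}^-$. Each leaf is used at most once and $v$ is reduced. Hence the $a$-edges and the $b$-edges of the resulting finite graph define partial permutations of its vertices. Extend these to permutations and mark the edge $[1,s]$. Our counter is the disjoint union of these four $F$-sets. Every reduced sample has a subword which, read from a suitable vertex, crosses a marked edge $n+1$ times, always in the same direction. So it is not $n$-balanced.

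Now let $w$ be as in the Claim. A sample drawn for $D=D_k(w)$ is a subword of $w$ with probability $e^{\ell(e_\ell(w)-e_k(w))}\geq e^{-\gamma\ell}$. Thus the probability that $w$ is $n$-balanced is at most \eqref{collision} plus $(1-e^{-\gamma\ell})^m\leq\exp(-e^{\gamma\ell})$. Taking $r$ large proves the Claim.

Fix an integer $J>2\log4/(\gamma\eta)$. Let $k_0:=1$, and let $k_{j+1}$ be the number $\ell$ given by the Claim for $k_j$. Choose $j\in\{0,\ldots,J-1\}$ uniformly and use the random counter for $k_j$. Put $k:=k_J$. If $|w|\geq k$ and $e_k(w)\geq\beta/2$, then $w$ satisfies the hypotheses of the Claim for all but at most $\log4/\gamma<\eta J/2$ values of $j$, so $w\notin B$. Therefore a word in $B$ of length $t\geq k$ has fewer than $e^{\beta k/2}$ subwords of length $k$. There are at most $2^{4^k}4^ke^{\beta t/2}$ such words, so $B$ is $\beta$-small.
\end{proof}

\subsection{From counters to quotients}

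Fix a counter and $n\geq1$. Form a graph whose vertices are the pairs $(z,C)$, where $z\in\Omega\times\Z$ and $C$ is a connected component of $\{g\in F:0\leq h(zg)\leq n\}$ in the Cayley tree. Join $((\omega,j),C)$ to $((\omega,j+1),C')$ when $C\cap C'\neq\emptyset$. Let $T_\omega$ be the part of the graph where $z\in\{\omega\}\times\Z$. The group $F$ acts by $f(z,C):=(zf^{-1},fC)$ and permutes the $T_\omega$. It therefore acts on the set $\Pi$ of \textbf{transversals}, that is, sets consisting of one vertex from each $T_\omega$.

\begin{lem}\label{trees}
\
\begin{enumerate}
\item Each $T_\omega$ is a tree. The action has no inversions, and its vertex stabilizers are finitely generated.
\item $\pt\ato_{8/(n+1)}\Pi$.
\item Suppose that $\Lambda\leq F$ fixes each vertex of some transversal, and that $p\in F$ lies on the axis of a nontrivial element of $\Lambda$. Then every element of $p^{-1}\Lambda p$ is $n$-balanced.
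\end{enumerate}
\end{lem}

\begin{proof}
(1) For $g\in F$, the vertices $(z,C)$ of $T_\omega$ with $g\in C$ form a path $\pi_{\omega,g}$ with $n+1$ vertices. These paths cover all vertices and edges of $T_\omega$. For $s\in\Sigma$, the paths $\pi_{\omega,g}$ and $\pi_{\omega,gs}$ are equal unless reading $s$ from $\omega g$ crosses a marked edge, in which case they share a subpath with $n$ vertices.

Enumerate $F$ in order of length, and let $g'$ be the neighbor of $g\neq1$ that is closer to $1$. The sets $C$ are convex, so a vertex of $\pi_{\omega,g}$ lying on an earlier path lies on $\pi_{\omega,g'}$. Each path after the first thus adds at most one leaf, and $T_\omega$ is a tree.

The action preserves the orientation from $j$ to $j+1$, so it has no inversions. If $g,g'\in C$ and $zg=zg'$, then $g'g^{-1}$ fixes $(z,C)$. As $zg$ takes finitely many values on $C$, the stabilizer of $(z,C)$ acts freely and cocompactly on the tree $C$, and so is finitely generated.

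(2) Let $m_g\in\Prob(\Pi)$ be the product over $\omega$ of the uniform measures on the vertices of $\pi_{\omega,g}$. For $s\in\Sigma$ we have $sm_1=m_s$. At most four factors of $m_s$ differ from those of $m_1$, each by $2/(n+1)$.

(3) Let $(z,C)$ belong to the transversal. The subtree $C$ is $\Lambda$-invariant, so it contains $p$ and the geodesic $[p,fp]$ for each $f\in\Lambda$. If $u$ is a subword of $p^{-1}fp$, read on this geodesic from $g$ to $gu$, then $h(zg)$ and $h(zgu)$ lie in $[0,n]$. As $(z,C)$ ranges over the transversal, the first coordinate of $zg$ ranges over $\Omega$. This suffices, since the action on $\Omega\times\Z$ commutes with translation in $\Z$.
\end{proof}

Let $\cC$ be the class of groups that embed in $F^r\rtimes\Sym(r)$ for some $r$. By the Kaloujnine--Krasner embedding, these are the groups with a finite index subgroup that embeds in a finite product of countable free groups.

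We next replace $\Pi$ by a group in $\cC$. Making the vertex groups of such a splitting finite is an idea from the construction of amenable lacunary hyperbolic groups in \cite{OOS}. The averaging along geodesics adapts the usual proof of boundary amenability for trees; see \cite[Section 5.2]{BO}. We need two classical results.

\begin{fact}\label{classical}
\
\begin{enumerate}
\item \cite{Hall} If $\Lambda\leq F$ is finitely generated and $g\notin\Lambda$, then $g\notin F_0\Lambda$ for some finite index normal subgroup $F_0$ of $F$.
\item \cite[I.5.4]{Serre} Let $\Gamma$ act on a tree $T$ without inversions, and let $N$ be generated by the vertex stabilizers. Then $T/N$ is a tree and $\Gamma/N$ is free.
\end{enumerate}
\end{fact}

\begin{lem}\label{quotient}
For every $\delta>0$, there is a quotient $Q\in\cC$ of $F$ with $\Pi\ato_0Q$ and $Q\ato_\delta\Pi$.
\end{lem}

\begin{proof}
Choose vertices $o_\omega\in T_\omega$ and an integer $c$ such that $d(so_\omega,o_{\omega s^{-1}})\leq c$ for all $\omega$ and all $s\in\Sigma$. Choose integers $R>c$ and $J>2R+1$ with
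$$\frac{2c}R+\frac{2(2R+1)}J\leq\frac{\delta}{|\Omega|}.$$
Starting from $D_0:=\{o_\omega:\omega\in\Omega\}$, choose finite sets $D_0\subseteq\cdots\subseteq D_{J+1}$, each meeting every $T_\omega$ in a subtree, with $\Sigma D_j\subseteq D_{j+1}$. By Fact \ref{classical}(1), there is a finite index normal subgroup $F_0$ of $F$, acting trivially on $\Omega$, such that distinct vertices of $D_{J+1}$ lie in distinct $F_0$-orbits.

Let $N_\omega$ be generated by the stabilizers in $F_0$ of the vertices of $T_\omega$. Conjugation by $F$ permutes these subgroups, so $N:=\bigcap_\omega N_\omega$ is normal. Each $F_0/N_\omega$ is free, so $Q:=F/N$ belongs to $\cC$. If $\Lambda$ is the stabilizer of a point of $\Pi$, then $\Lambda\cap F_0\subseteq N$, so $\Lambda$ has finite image in $Q$. Sending $g\Lambda$ to the uniform measure on its image in $Q$ gives $\Pi\ato_0Q$.

The group $Q$ acts on the disjoint union of the trees $\overline T_\omega:=T_\omega/N_\omega$. The set $D_{J+1}$ injects into this forest, and we identify it with its image. For a vertex $y\in\overline T_\omega$, let $y(t,j)$ be the last vertex of $[o_\omega,y]$ that lies in $D_j$ and is within distance $t$ of $o_\omega$. Let $\lambda(y)\in\Prob(T_\omega)$ be the law of $y(t,j)$ when $(t,j)$ is uniform in $\{1,\ldots,R\}\times\{1,\ldots,J\}$.

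Fix $s\in\Sigma$, and put $y':=sy$, $o':=o_{\omega s^{-1}}$ and $o'':=so_\omega$. The geodesics $[o',y']$ and $[o'',y']$ merge at a vertex $x_0\in[o',o'']$, at distances $d',d''\leq c$ from $o',o''$. Let $x_0,x_1,\ldots$ be their common part. For $j\geq1$, both $D_j$ and $sD_j$ contain $o'$ and $o''$, and hence $x_0$. Let $u_j$, respectively $v_j$, be the largest $i\leq R$ with $x_i\in D_j$, respectively $x_i\in sD_j$.

For $2\leq j\leq J$, the inclusions $D_{j-1}\subseteq sD_j\subseteq D_{j+1}$ give $u_{j-1}\leq v_j\leq u_{j+1}$. The sequence $(u_j)$ is nondecreasing with values in $[0,R]$, so $u_j=v_j$ for all but at most $2R+1$ values of $j\in\{1,\ldots,J\}$. When $u_j=v_j$ and $1\leq t\leq R-c$, we have
$$y'(t+d',j)=x_{\min(t,u_j)}=s\cdot y(t+d'',j).$$
The two outer terms are also equal in the original forest, since both belong to $D_{J+1}$. It follows that $\|s\lambda(y)-\lambda(sy)\|_1\leq\delta/|\Omega|$.

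Taking the product over $\omega$ gives $\overline\Pi\ato_\delta\Pi$, where $\overline\Pi$ is the set of transversals of the quotient forest. Precompose with an orbit map $Q\to\overline\Pi$.
\end{proof}

\begin{prop}\label{step}
Let $\Gamma\in\cC$, let $S\subseteq\Gamma$ be finite, and let $\epsilon,\eta>0$. There are quotients $\Gamma_1,\ldots,\Gamma_m\in\cC$ of $\Gamma$ and positive weights $p_i$ with sum $1$ such that:
\begin{enumerate}
\item $\pt\ato_{S,\epsilon}\Gamma_i$ for every $i$;
\item $\prod_{i\in I}\Gamma_i\ato_{S,\epsilon}\Gamma$ whenever $\sum_{i\in I}p_i\geq\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $(\Gamma,S)=(F,\Sigma)$. Choose $n$ and $\beta$ with $8/(n+1)\leq\epsilon$ and $e^{2\beta}-1\leq\epsilon/2$. Let the random counter of Lemma \ref{counter} take its values with probabilities $p_1,\ldots,p_m$, and let $\Pi_1,\ldots,\Pi_m$ be the associated sets of transversals. Apply Lemma \ref{quotient} with $\delta=\epsilon/(2m)$ to obtain quotients $Q_i$. They satisfy (1) by Lemma \ref{trees}(2).

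Let $I$ have weight at least $\eta$. The stabilizer of a point of $\prod_{i\in I}\Pi_i$ has a finite index subgroup $\Lambda$ fixing all the vertices involved. If $\Lambda\neq1$, then Lemma \ref{trees}(3) gives a single conjugate of $\Lambda$ whose elements are $n$-balanced for every counter in $I$. This conjugate lies in $B$. Hence all stabilizers are $\beta$-small, and Lemma \ref{poincare} gives
$$\prod_{i\in I}Q_i\ato_{\epsilon/2}\prod_{i\in I}\Pi_i\ato_{\epsilon/2}F.$$

In general, embed $\Gamma$ in $\widehat F:=F^r\rtimes\Sym(r)$. An $F$-set $Y$ gives an $\widehat F$-set $\widehat Y:=Y^r\times\Sym(r)$. If $Y\ato_{\epsilon'}Y'$, then $\widehat Y\ato_{S,C\epsilon'}\widehat{Y'}$, where $C\geq1$ bounds the total length of the $r$ coordinates of each element of $S$. Take the $Q_i$ as above for $\epsilon':=\epsilon/C$, and let $\Gamma_i$ be the image of $\Gamma$ in $\widehat{Q_i}=Q_i^r\rtimes\Sym(r)\in\cC$. With $Y:=\prod_{i\in I}Q_i$, we have
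$$\pt\ato_{S,0}\widehat{\pt}\ato_{S,\epsilon}\widehat{Q_i}\ato_{S,0}\Gamma_i,
\qquad
\prod_{i\in I}\Gamma_i\ato_{S,0}\widehat Y\ato_{S,\epsilon}\widehat F\ato_{S,0}\Gamma.$$
Here $\widehat{\pt}$ is finite, the map to $\widehat Y$ forgets all but one of the $\Sym(r)$-coordinates, and the last arrow of each chain comes from a free action.
\end{proof}

\subsection{A nonamenable diagonal product}

Let $\nu$ be the coin-tossing measure on $2^\N$.

\begin{prop}\label{family}
There is a Borel family $(A_z)_{z\in2^\N}$ of amenable $2$-marked groups whose diagonal product over every Borel set of measure greater than $1/2$ is nonamenable.
\end{prop}

\begin{proof}
Fix $\kappa>0$ such that $\pt\ato_\kappa F$ fails. We build a finitely branching weighted tree with a group $\Gamma_\sigma=F/N_\sigma\in\cC$ at each node, starting with $F$ at the root. If level $k$ has $m_k$ nodes, then the children of each of them, and their weights, are given by Proposition \ref{step} with $S$ the image of $\Sigma$ and
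$$\epsilon_k:=2^{-k-2}\kappa/m_k,\qquad\eta_k:=2^{-k-2}.$$
Let $Z$ be the compact space of branches, and let $\nu'$ be the probability measure defined by the weights. For $z\in Z$, put $N_z:=\bigcup_kN_{z|k}$. The groups $F/N_z$ form a Borel family. They are amenable by Proposition \ref{step}(1), since $F/N_z$ is a quotient of every $\Gamma_{z|k}$.

Let $Y\subseteq Z$ be compact with $\nu'(Y)\geq1/2$, and put $N_Y:=\bigcap_{z\in Y}N_z$. We show that $F/N_Y$ is not amenable. Call a node at level $k$ \emph{good} if the conditional measure of $Y$ in its cylinder is at least $2^{-k-1}$. The root is good. If the good children of a good node at level $k$ have total weight $p$, then $2^{-k-1}\leq p+2^{-k-2}$, so $p\geq\eta_k$.

Let $I_k$ be the set of good nodes at level $k$ all of whose ancestors are good, and put $\Delta_k:=\prod_{\sigma\in I_k}\Gamma_\sigma$. Proposition \ref{step}(2) gives $\Delta_{k+1}\ato_{m_k\epsilon_k}\Delta_k$. Hence $\Delta_k\ato_{\kappa/2}F$ for all $k$.

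For $w\in N_Y$, the open sets $\{z:w\in N_{z|k}\}$ increase with $k$ and cover $Y$, so one of them contains $Y$. The cylinder of a good node meets $Y$, so $w\in\bigcap_{\sigma\in I_k}N_\sigma$ for all large $k$. If $F/N_Y$ were amenable, Fact \ref{reiter} would therefore give $\pt\ato_{\kappa/2}\Delta_k$ for large $k$. This contradicts the choice of $\kappa$.

Finally, take a Borel map $\phi:2^\N\to Z$ with $\phi_*\nu=\nu'$, and set $A_z:=F/N_{\phi(z)}$. The image of a Borel set of measure greater than $1/2$ is analytic, hence measurable, and has measure greater than $1/2$. It thus contains a compact set $Y$ as above.
\end{proof}

\subsection{Making the theory constant}

We now enlarge the groups $A_z$ so that almost all of them have the same theory. The use of nonsmoothness and ergodicity to produce elementarily equivalent finitely generated groups goes back to Thomas and Osin; see \cite{Osin1,Osin2}.

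Building on \cite{JM}, Thomas \cite{Thomas} proved that isomorphism of infinite finitely generated simple amenable groups is not smooth. By the Glimm--Effros dichotomy \cite{HKL}, this gives:

\begin{fact}\label{simple}
There is a Borel injection $z\mapsto P_z$ from $2^\N$ to the space of finitely generated marked groups such that every $P_z$ is infinite, simple and amenable, and $P_z\cong P_{z'}$ as abstract groups whenever $z$ and $z'$ differ in finitely many coordinates.
\end{fact}

As usual, a marking is identified with those obtained from it by appending trivial generators. By placing a copy of the first nontrivial generator at the front, we may assume that the first generator of each $P_z$ is nontrivial.

We use two constructions. The first is a variant of the embedding of Neumann and Neumann \cite{NN}. Let $(B_k)_{k\in\Z}$ be amenable groups with generating pairs $(a_k,b_k)$, and put $B:=\bigoplus_kB_k$. Define $f_a,f_b:\Z^2\to B$ by $f_a(k,0):=a_k$ and $f_b(0,k):=b_k$, with all other values trivial. Set
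$$C((B_k)_k):=\langle f_a,f_b,\Z^2\rangle\leq B^{\Z^2}\rtimes\Z^2.$$

\begin{lem}\label{cross}
The group $C:=C((B_k)_k)$ is amenable and isomorphic to $C((B_{k+1})_k)$. There is a homomorphism $\langle f_a,f_b\rangle\to B_0$ sending $(f_a,f_b)$ to $(a_0,b_0)$, and every $[B_k,B_k]$ embeds in $[C,C]$.
\end{lem}

\begin{proof}
The translates of $f_a$ commute with one another, as do those of $f_b$. The commutator of a translate of $f_a$ with a translate of $f_b$ is supported on at most one point. So $C$ is metabelian modulo its amenable normal subgroup of finitely supported functions. Shifting the sequence replaces $f_a$ and $f_b$ by translates. The required homomorphism is evaluation at the origin. For $w\in[F,F]$, the function $w(f_a,f_b)$ is supported at the origin, with value $w(a_0,b_0)$. This embeds $[B_0,B_0]$, and shifting handles the other $k$.
\end{proof}

For the second construction, let $C=\langle c_1,\ldots,c_r\rangle$ and $Q=\langle q_1,\ldots,q_m\rangle$, with $Q$ infinite. In the restricted wreath product $C\wr Q$, write $c^{[q]}$ for the copy of $c\in C$ at $q\in Q$. Let $W(C,Q)$ be the kernel of the homomorphism $C\wr Q\to C/[C,C]$ that kills $Q$ and sends each $c^{[q]}$ to the class of $c$.

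\begin{lem}\label{wreath}
The group $W:=W(C,Q)$ is generated by the $q_j$ and the elements $c_i^{[1]}(c_i^{[q_j]})^{-1}$. If $Q$ is perfect and ICC and has a largest proper normal subgroup, then the same holds for $W$, and the largest proper normal subgroup of $W$ is the preimage of that of $Q$.
\end{lem}

\begin{proof}
By conjugating and multiplying the listed elements, we obtain $c_i^{[q]}(c_i^{[q']})^{-1}$ for all $q,q'$. For distinct $1,q,q'$, the commutator of $c_i^{[1]}(c_i^{[q]})^{-1}$ and $c_j^{[1]}(c_j^{[q']})^{-1}$ is $[c_i,c_j]^{[1]}$. Further conjugation yields all of $\bigoplus_Q[C,C]$, and modulo this subgroup the first assertion is clear.

For fixed $i$, the map $q\mapsto c_i^{[1]}(c_i^{[q]})^{-1}$ induces a homomorphism $Q\to W/[W,W]$. As $Q$ is perfect, this homomorphism is trivial, and $W$ is perfect. Let $B$ be the kernel of $W\to Q$. Elements outside $B$ have infinitely many conjugates because $Q$ is ICC. Nontrivial elements of $B$ do because their supports have infinitely many translates.

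It remains to show that a normal subgroup $N$ of $W$ that maps onto $Q$ is all of $W$. The finitely generated group $W/N$ is the image of a finitely generated subgroup $B_0\leq B$. Some $q\in Q$ moves the support of $B_0$ off itself. Then $B_0$ and $qB_0q^{-1}$ commute, and both map onto $W/N$. So $W/N$ is abelian, and hence trivial.
\end{proof}

For pairs of variables $\bar u,\bar v$, let $\psi_n(\bar u,\bar v)$ be the formula stating that, for all nontrivial $w,w'\in F$ of length at most $n$, only the identity commutes with both $w(\bar u)$ and $w'(\bar v)$.

\begin{prop}\label{stalks}
There are $d\geq1$, a Cantor set $X$, and amenable, perfect, infinite ICC groups $S_x=F_d/R_x$, for $x\in X$, such that:
\begin{enumerate}
\item the $S_x$ are elementarily equivalent, and $\{x:S_x\models\varphi(\bar w)\}$ is clopen for every formula $\varphi$ and every tuple $\bar w$ from $F_d$;
\item $R_xR_y=F_d$ whenever $x\neq y$;
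\item the diagonal product of $(S_x)_{x\in X}$ is not amenable;
\item $S_x\models\exists\bar u\,\exists\bar v\,\psi_n(\bar u,\bar v)$ for all $x$ and $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be the odometer on $2^\N$, and let $F^{(k)}$ denote the derived series of $F$. Define
$$C_z:=C\big((A_{\theta^kz})_k\big)\times C\big((F/F^{(|k|)})_k\big),$$
$$Q_z:=W(C_z,P_z),\qquad S_z:=W(C_z,Q_z).$$
By Lemmas \ref{cross} and \ref{wreath}, $S_z$ is amenable, perfect and ICC, and its largest proper normal subgroup is the kernel of $S_z\to P_z$.

On the set of $z$ for which $P_z$ is $m$-marked, the generators given by Lemma \ref{wreath} make $(S_z)$ a Borel family of $d$-marked groups, with $d$ depending only on $m$. Indeed, whether a word is trivial in $S_z$ is determined by countably many instances of the word problems of $P_z$ and of the $A_{\theta^kz}$. Since quantifiers may be taken to range over words, all the sets $\{z:S_z\models\varphi(\bar w)\}$ are Borel.

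By Fact \ref{simple} and Lemma \ref{cross}, we have $S_{\theta z}\cong S_z$ for all but one $z$. As $\theta$ is ergodic, the theory of $S_z$ is constant on a conull Borel set. Fix $m$ such that $P_z$ is $m$-marked on a set of measure greater than $3/4$. Inside the intersection of these two sets, Lusin's theorem gives a compact set $X$ with $\nu(X)>1/2$ in which all of the countably many sets above are relatively clopen. Replacing $X$ by the support of $\nu|_X$, we may assume that it is a Cantor set. This proves (1).

If $R_xR_y\neq F_d$, then $R_xR_y$ lies in a maximal normal subgroup of $F_d$. That subgroup must be the kernel of both $F_d\to P_x$ and $F_d\to P_y$. These maps send the first $m$ generators to the given markings and kill the others. Thus $P_x=P_y$ as marked groups, and $x=y$. This proves (2).

Let $f_a,f_b$ belong to the first factor of $C_z$, and let $q\neq1$ be the first generator of $Q_z$. Two fixed generators of $F_d$ map to $f_a^{[1]}(f_a^{[q]})^{-1}$ and $f_b^{[1]}(f_b^{[q]})^{-1}$ in every $S_z$. Evaluating at $1\in Q_z$ and then at the origin of $\Z^2$ sends this pair to the marking of $A_z$. So a subgroup of the diagonal product of $(S_x)_{x\in X}$ maps onto the diagonal product of $(A_x)_{x\in X}$, and (3) follows from Proposition \ref{family}.

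For (4), recall that the groups $F/F^{(k)}$ are torsion-free and that $\bigcap_kF^{(k)}=1$. Projecting a free pair in $[F,F]$ to $F/F^{(k)}$ for large $k$ and using Lemma \ref{cross}, we find a pair in $[C_z,C_z]$ on which every nontrivial word of length at most $n$ has infinite order. Let $\bar u$ be its copy at $1$ in the base of $S_z$. Let $\bar v$ be its copy at $1$ in the base of $Q_z$, where $Q_z$ is viewed as a subgroup of $S_z$. An element commuting with $w(\bar u)$ preserves its support $\{1\}$, and so lies in the base of $S_z$. If it also commutes with $w'(\bar v)$, then its own finite support is invariant under an element of infinite order in $Q_z$, and so is empty.
\end{proof}

\subsection{The three groups}

Fix $X$ and $(S_x)$ as in Proposition \ref{stalks}. For closed $Y\subseteq X$, put $R_Y:=\bigcap_{y\in Y}R_y$ and $S_Y:=F_d/R_Y$. For $g\in S_Y$ and $y\in Y$, write $g(y)$ for the image of $g$ in $S_y$. Being a subdirect product of ICC groups, $S_Y$ is ICC.

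\begin{lem}\label{patch}
If $Y,Y'\subseteq X$ are closed and disjoint, then $R_YR_{Y'}=F_d$, and so $S_{Y\cup Y'}=S_Y\times S_{Y'}$.
\end{lem}

\begin{proof}
Suppose that $F_d/R$ is perfect. If $N_1,N_2$ are normal and $RN_1=RN_2=F_d$, then $R(N_1\cap N_2)\supseteq R[N_1,N_2]=F_d$. Also, an equality $RR_y=F_d$ is witnessed by finitely many elements of $R_y$, so it implies $RR_U=F_d$ for some clopen $U\ni y$. By compactness, if $RR_y=F_d$ for every $y$ in a closed set $E$, then $RR_E=F_d$.

Taking $R=R_{y'}$ gives $R_{y'}R_Y=F_d$ for all $y'\in Y'$. Taking $R=R_Y$ then proves the lemma when $S_Y$ is perfect. Perfectness is also witnessed by finitely many relations, so any closed $Y$ is a finite disjoint union of closed sets $Y_i$ with $S_{Y_i}$ perfect. By the case already proved, $S_Y=\prod_iS_{Y_i}$, so $S_Y$ is always perfect.
\end{proof}

The next lemma is an instance of the Feferman--Vaught theorem for sheaves, due to Comer \cite{Comer}. We include the short argument.

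\begin{lem}\label{FV}
If $Y,Y'\subseteq X$ are Cantor sets, then $S_Y$ and $S_{Y'}$ are elementarily equivalent.
\end{lem}

\begin{proof}
Treat multiplication as a ternary relation. Then there are finitely many types of quantifier rank $n$ in a given tuple of variables, and each is defined by a formula. For a tuple $\bar g$ from $S_Y$, let $\tau_n(\bar g)$ be the set of rank $n$ types of the tuples $\bar g(y)$, $y\in Y$. Define $\tau_n$ on $S_{Y'}$ in the same way. The set $\tau_0(\bar g)$ determines the atomic formulas true of $\bar g$, and the empty tuples of the two groups have the same $\tau_n$ for all $n$. By the Ehrenfeucht--Fra\"iss\'e theorem and symmetry, it suffices to show the following: if $\tau_{n+1}(\bar g)=\tau_{n+1}(\bar g')$ and $f\in S_Y$, then $\tau_n(\bar g,f)=\tau_n(\bar g',f')$ for some $f'\in S_{Y'}$.

For $p\in\tau_{n+1}(\bar g)$, list the rank $n$ types $q_1,\ldots,q_r$ of $(\bar g(y),f(y))$ at the points where $\bar g(y)$ has type $p$. The points of $Y'$ where $\bar g'$ has type $p$ form a nonempty clopen set. Split it into nonempty clopen sets $U_1,\ldots,U_r$. At each point of $U_i$, some element of $F_d$ realizes $q_i$ together with $\bar g'$, and it continues to do so on a neighborhood. By compactness and Lemma \ref{patch}, these local choices, for all $p$ and $i$, can be assembled into the required $f'$.
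\end{proof}

\begin{lem}\label{thin}
There is a Cantor set $Y\subseteq X$ such that $S_Y$ is amenable.
\end{lem}

\begin{proof}
Let $S$ be the basis of $F_d$. Start with $U_0:=X$ and a singleton $Y_1$. Given a finite set $Y_k\subseteq U_{k-1}$, the group $S_{Y_k}$ is amenable. So Fact \ref{reiter} gives a clopen set $U_k$ with $Y_k\subseteq U_k\subseteq U_{k-1}$ and $\pt\ato_{S,1/k}S_{U_k}$. Form $Y_{k+1}$ by adding, for each $y\in Y_k$, another point of $U_k$ within distance $1/k$ of $y$. The closure $Y$ of $\bigcup_kY_k$ is a Cantor set contained in every $U_k$. Thus $S_Y$ is a quotient of every $S_{U_k}$, and is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G:=S_Y$, with $Y$ as in Lemma \ref{thin}, and let $H:=S_X$. These are finitely generated ICC groups, and they are elementarily equivalent by Lemma \ref{FV}. The group $G$ is amenable, while $H$ is not, by Proposition \ref{stalks}(3).

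By parts (1) and (4) of Proposition \ref{stalks} and by Lemma \ref{patch}, for each $n$ there are pairs in $G$ that satisfy $\psi_n$ in every $S_y$, and therefore in $G$. Since $\psi_{n+1}$ implies $\psi_n$, the compactness theorem gives a countable group $K$ into which $G$ and $H$ embed elementarily and which contains pairs $\bar u,\bar v$ satisfying every $\psi_n$.

Conjugation through $\bar u$ and through $\bar v$ defines two actions of $F$ on $K\setminus\{1\}$. Every point has trivial stabilizer for at least one of them. In particular, $K$ is ICC. A conjugation-invariant finitely additive probability measure on $K\setminus\{1\}$ would give positive mass to the free part of one of the two actions. This is impossible, as $F$ is not amenable.
\end{proof}

\section{An application to group factors}

Goldbring and Harrison-Trainor \cite{GHT} showed that $\omega$-back-and-forth equivalent groups have elementarily equivalent von Neumann algebras. The next result shows that elementary equivalence together with finite generation is not enough.

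\begin{thm}\label{factors}
For the groups constructed above, no two of $L(G)$, $L(H)$ and $L(K)$ are elementarily equivalent.
\end{thm}

By \cite{Connes}, $L(G)$ is the hyperfinite II$_1$ factor $\cR$. The invariant used in \cite{Gol} is property Gamma, but we will see that $L(H)$ has this property. We distinguish $L(H)$ from $\cR$ by passing from the trivial bimodule to the coarse one in small steps, using spectral gap and a factorial relative commutant to remove the error at each step. This scheme belongs to Popa's deformation/rigidity theory. Its closest precedent is Peterson's work on ultraproducts \cite{Pet}, which also uses, following Popa, irreducible representations of property (T) groups.

Put $M:=L(H)$, let $s_1,\ldots,s_d\in M$ be the generators of $H$, and fix a nonprincipal ultrafilter $\cU$ on $\N$.

\begin{lem}\label{gap}
Suppose that $M$ is elementarily equivalent to $\cR$. Then there are $C>0$ and unitaries $u_1,\ldots,u_k\in M^\cU$ such that $\cA:=\{u_1,\ldots,u_k\}'\cap M^\cU$ is a factor commuting with $s_1,\ldots,s_d$, and
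$$\|y-E_\cA(y)\|_2\leq C\,D(y)\quad(y\in M^\cU),\qquad\text{where } D(y):=\sum_i\|[u_i,y]\|_2.$$
\end{lem}

\begin{proof}
Fix generators $g_1,\ldots,g_k$ of $\operatorname{SL}_3(\Z)$. By property (T), there is $C$ such that, in every unitary representation, each vector $\xi$ is within $C\sum_i\|g_i\xi-\xi\|$ of the invariant vectors. This group has irreducible unitary representations of arbitrarily large finite dimension. Also, any finite subset of $\cR$ is approximately contained, in $\|\cdot\|_2$, in a unital copy of $M_n(\mathbb C)$ for every sufficiently large $n$.

Given contractions $x_1,\ldots,x_d\in\cR$ and $\delta>0$, we may therefore choose a matrix subfactor $B$ within $\delta/2$ of every $x_j$ that is generated by the images $u_i$ of the $g_i$ under a representation. Then, for every contraction $y\in\cR$, there are contractions $y',w$ satisfying, up to error $\delta$,
\begin{gather*}
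D(y')=D(w)=0,\qquad\|y-y'\|_2\leq C\,D(y),\\
\|y'-\tau(y')\|_2\leq\|[y',w]\|_2,\qquad\max_j\|[x_j,y']\|_2=0.
\end{gather*}
Indeed, take $y':=E_{B'\cap\cR}(y)$, and obtain $w$ from the Dixmier property of the factor $B'\cap\cR$.

This says that a sentence of the form $\sup_{\bar x}\inf_{\bar u}\sup_y\inf_{y',w}$ vanishes in $\cR$, and hence in $M^\cU$. In $M^\cU$ the infima are attained, by countable saturation \cite{FHS2}. Take $x_j:=s_j$. For $y\in\cA$ the conditions force $y'=y$, so $y$ commutes with the $s_j$, and $y$ is scalar if it is central in $\cA$. For general $y$ they give the stated inequality.
\end{proof}

For clopen $V\subseteq X$, put $M_V:=L(S_V)$. Lemma \ref{patch} gives $M=M_V\ovt M_{X\setminus V}$. Consider the $M$-bimodule
$$\cH_V:=\big(L^2(M_V)\otimes L^2(M_V)\big)\otimes L^2(M_{X\setminus V})\otimes\ell^2(\N),$$
which is coarse over $M_V$ and trivial over $M_{X\setminus V}$. For disjoint $V$ and $V'$, computing the Connes fusion factor by factor gives $\cH_V\otimes_M\cH_{V'}\cong\cH_{V\cup V'}$.

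The left and right \textbf{densities} of a vector $\xi$ are the elements $a,b\in L^1(M)_+$ with $\langle x\xi,\xi\rangle=\tau(xa)$ and $\langle\xi x,\xi\rangle=\tau(xb)$ for $x\in M$. The vector is \textbf{subtracial} if $a,b\leq1$, or equivalently, if $\|x\xi\|,\|\xi x\|\leq\|x\|_2$ for all $x$. Subtracial vectors form a convex set. With $f(t):=\min(1,t^{-1/2})$, the vector $\xi^\flat:=f(a)\xi f(b)$ is always subtracial. Since $\|(1-f(a))\xi\|^2\leq\tau((a-1)_+)$, and similarly on the right, we have
\begin{equation}\label{cut}
\|\xi-\xi^\flat\|\leq\|a-a_0\|_1^{1/2}+\|b-b_0\|_1^{1/2}\qquad\text{whenever }0\leq a_0,b_0\leq1.
\end{equation}

The following lemma lets us apply first-order information about $M$ to these bimodules.

\begin{lem}\label{transfer}
Let $V\neq\emptyset$, let $\xi\in\cH_V$ be subtracial, let $E\subseteq M$ be finite, and let $\delta>0$. There is $c\in M$ with $\|c\|\leq2$ and $|\langle xcy,c\rangle-\langle x\xi y,\xi\rangle|<\delta$ for all $x,y\in E$.
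\end{lem}

\begin{proof}
Put $e_j:=1\otimes1\otimes1\otimes\delta_j$. Finite sums of vectors $xe_jy$, with $x,y\in M$, are dense in $\cH_V$, and densities depend continuously on the vector. By \eqref{cut}, we may assume that $\xi=\sum_lx_le_{j_l}y_l$ is such a sum.

Let $N:=(M_V*L(F_\infty))\ovt M_{X\setminus V}$, and let $(z_j)$ be a free semicircular family of variance $1$ generating $L(F_\infty)$. Then $e_j\mapsto z_j$ extends to an isometric bimodule map $\cH_V\to L^2(N)$. In the representation of $N$ on the full Fock space of $\cH_V$ over $M$, we have $z_j=\ell(e_j)+\ell(e_j)^*$, where $\ell$ denotes the creation operator \cite{Shl}. Thus
$$c_0:=\sum_lx_lz_{j_l}y_l=\ell(\xi)+\ell\Big(\sum_ly_l^*e_{j_l}x_l^*\Big)^*.$$
The squared norms of these two creation operators are the norms of the right and left densities of $\xi$. So $\|c_0\|\leq2$.

By Popa's theorem \cite{Popa}, for every separable II$_1$ factor $P$, the inclusion $P\subseteq P^\cU$ extends to an embedding of $P*L(F_\infty)$. Taking $P=M_V$, we obtain $M\subseteq N\subseteq M^\cU$. Let $c$ be a suitable term of a sequence of norm at most $2$ representing $c_0$.
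\end{proof}

\begin{prop}\label{notR}
$M$ is not elementarily equivalent to $\cR$.
\end{prop}

\begin{proof}
Suppose otherwise. Take $C$, $u_i$ and $\cA$ from Lemma \ref{gap}, and represent $u_i$ by unitaries $u_{i,n}\in M$. Put $D_n(\xi):=\sum_i\|u_{i,n}\xi-\xi u_{i,n}\|$ and
$$d_n(V):=\inf\{1-\|\xi\|^2+D_n(\xi):\ \xi\in\cH_V\text{ subtracial}\}.$$
Fix $t>0$ with $3t+9C^2t^2<1$.

Given subtracial vectors $\xi_n\in\cH_{V_n}$ with $V_n\neq\emptyset$, Lemma \ref{transfer} provides $c\in M^\cU$ such that $\langle xcy,c\rangle=\lim_\cU\langle x_n\xi_ny_n,\xi_n\rangle$ for all group words $x,y$ in the $u_i$ and $s_j$. Here $x_n,y_n$ are the same words in the $u_{i,n}$ and $s_j$. We say that $c$ \emph{models} $(\xi_n)$.

\smallskip
\noindent\emph{Step 1: $d_n(V\cup V')\leq d_n(V)+d_n(V')$ for disjoint $V,V'$.}
If $\xi\in\cH_V$ and $\xi'\in\cH_{V'}$ are subtracial, then so is $\xi\otimes_M\xi'$, and $D_n(\xi\otimes_M\xi')\leq D_n(\xi)+D_n(\xi')$. Let $b$ be the right density of $\xi$ and $a'$ the left density of $\xi'$. Since $\tau((1-b)(1-a'))\geq0$, we have
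$$1-\|\xi\otimes_M\xi'\|^2=1-\tau(ba')\leq(1-\|\xi\|^2)+(1-\|\xi'\|^2).$$

\smallskip
\noindent\emph{Step 2: for each $n$, there is a finite clopen partition of $X$ whose pieces $V$ satisfy $d_n(V)<t$.}
Given a finite $S\subseteq H$ and $\epsilon>0$, Fact \ref{reiter} and the amenability of the $S_x$ give a finite clopen partition whose pieces satisfy $\pt\ato_{S,\epsilon}S_V$. If $m\in\Prob(S_V)$ witnesses this, then
$$\xi:=\sum_{g\in S_V}m(g)^{1/2}\,g\otimes g^{-1}\otimes1\otimes\delta_1$$
has both densities equal to $1$, and $\|s\xi-\xi s\|\leq\sqrt\epsilon$ for $s\in S$. Moreover, $\|x\xi-\xi x\|\leq2\|x\|_2$ for all $x\in M$. It now suffices to approximate the $u_{i,n}$ in $\|\cdot\|_2$ by linear combinations of a finite set $S\subseteq H$, and then to take $\epsilon$ small.

\smallskip
\noindent\emph{Step 3: if the $V_n$ are nonempty and $\lim_\cU d_n(V_n)\leq2t$, then $\lim_\cU d_n(V_n)=0$.}
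Choose subtracial $\xi_n\in\cH_{V_n}$ with $\lim_\cU(1-\|\xi_n\|^2+D_n(\xi_n))\leq3t$, and let $c$ model $(\xi_n)$. By Lemma \ref{gap},
$$\lambda:=\|E_\cA(c)\|_2^2\geq1-3t-9C^2t^2>0.$$
The element $E_\cA(c)$ is a $\|\cdot\|_2$-limit of convex combinations of conjugates of $c$ by words in the $u_i$. Applying the same combinations to $\xi_n$ and diagonalizing, we obtain subtracial $\xi_n'\in\cH_{V_n}$ with $\lim_\cU\|\xi_n'\|^2=\lambda$ and $\lim_\cU D_n(\xi_n')=0$. The densities of the $\xi'_n$ therefore represent elements $a,b\in\cA$ of trace $\lambda$.

Let $\rho>0$. Since $\cA$ is a factor, the Dixmier property gives unitaries $v_1,\ldots,v_p$ and $w_1,\ldots,w_q$ in $\cA$ with
$$\Big\|\frac1p\sum_iv_iav_i^*-\lambda\Big\|_1<\lambda\rho,\qquad\Big\|\frac1q\sum_jw_j^*bw_j-\lambda\Big\|_1<\lambda\rho.$$
Represent them by sequences of unitaries, and put
$$\zeta_n:=(\lambda pq)^{-1/2}\bigoplus_{i,j}v_{i,n}\xi_n'w_{j,n}\in\cH_{V_n}^{\oplus pq}\cong\cH_{V_n}.$$
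Along $\cU$, we have $\|\zeta_n\|\to1$ and $D_n(\zeta_n)\to0$, and both densities of $\zeta_n$ are within $\rho$ of $1$ in $L^1(M)$. By \eqref{cut}, $\lim_\cU\|\zeta_n-\zeta_n^\flat\|\leq2\sqrt\rho$. As $\zeta_n^\flat$ is subtracial and $\rho$ is arbitrary, Step 3 follows.

\smallskip
If $d_n(X)>2t$, then adding the pieces from Step 2 one at a time and using Step 1 produces a nonempty $V_n$ with $t<d_n(V_n)\leq2t$. By Step 3, this cannot happen for $\cU$-almost every $n$. So $\lim_\cU d_n(X)\leq2t$, and Step 3 gives $\lim_\cU d_n(X)=0$.

Take subtracial $\xi_n\in\cH_X$ witnessing this, and let $c$ model them. Then $c\in\cA$, so $c$ commutes with the $s_j$. Hence $\|s_j\xi_ns_j^{-1}-\xi_n\|\to0$ and $\|\xi_n\|\to1$ along $\cU$. But the conjugation representation of $H$ on $\cH_X=\ell^2(H\times H)\otimes\ell^2(\N)$ is a multiple of the regular representation. So $H$ is amenable, a contradiction.
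\end{proof}

\begin{lem}\label{gamma}
$M$ has property Gamma.
\end{lem}

\begin{proof}
Let $(U_n)$ be a decreasing basis of clopen neighborhoods of some $x\in X$. Then $R_x=\bigcup_nR_{U_n}$, so $L(S_x)\cong\cR$ embeds in $\prod_\cU M_{U_n}$, with generators going to generators. In $\cR$ there are trace zero unitaries that commute with these generators as closely as we like. Lifting them gives unitaries in the tensor factors $M_{U_n}$ of $M$ that have arbitrarily small trace and almost commute with $s_1,\ldots,s_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
Proposition \ref{notR} separates $L(G)$ from $L(H)$. Both factors have property Gamma, which is preserved by elementary equivalence \cite{FHS3}. By Effros \cite{Effros}, an ICC group whose factor has property Gamma is inner amenable. So $L(K)$ does not have property Gamma.
\end{proof}

\section{Uniform inner amenability and further models}

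Goldbring \cite[Section 4]{Gol} introduced \textbf{uniformly inner amenable} groups and showed that they are exactly the groups all of whose elementarily equivalent groups are inner amenable. Theorem \ref{main}(3), Lemma \ref{gamma} and Effros' theorem give finitely generated versions of both of his examples:

\begin{cor}
Neither $G$ nor $H$ is uniformly inner amenable, although $G$ is amenable and $H$ is nonamenable and inner amenable.
\end{cor}

There is a good deal of freedom in the choice of the two groups.

\begin{prop}
Up to isomorphism, the theory of $G$ has continuum many finitely generated amenable models and continuum many finitely generated nonamenable models.
\end{prop}

\begin{proof}
By Lemma \ref{patch}, distinct closed subsets of $X$ give distinct marked groups, and a finitely generated group has only countably many markings. By Lemma \ref{FV}, it is thus enough to find continuum many Cantor sets of each kind. For the amenable models, use the Cantor subsets of the set $Y$ from Lemma \ref{thin}. For the others, split $X$ into nonempty clopen sets $V$ and $V'$. Since $H=S_V\times S_{V'}$, we may assume that $S_V$ is not amenable. Now use the sets $V\cup Y'$, where $Y'$ is a Cantor subset of $V'$.
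\end{proof}

We do not know whether a finitely generated group that is not inner amenable can be elementarily equivalent to an amenable group. The groups $S_Y$ cannot provide an example, since the proof of Lemma \ref{gamma} applies to each of them.

\end{document}
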